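\documentclass[a4paper, leqno, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of Sziklai's bound on the number of points of
a plane curve over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the modified Sziklai conjecture, a theorem of
Homma and Kim. It applies to singular and nonsingular curves alike, and
uses nothing deeper than B\'ezout's theorem.
\end{abstract}

\section{Introduction}
Sziklai \cite{szi} conjectured that a plane curve of degree $d$ over $\F_q$
has at most $(d-1)q+1$ rational points if none of its components is an
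$\F_q$-line. Homma and Kim \cite{hk1,hk2,hk3} showed that he was right,
apart from one quartic over $\F_4$.

In what follows, $C$ is the curve defined by a form $F\in\F_q[X,Y,Z]$ of
degree $d\geq 2$ having no linear factor over $\F_q$. We write $C(\F_q)$ for
the set of all zeros of $F$ in $\PP^2(\F_q)$, and $N_q(C)$ for their number.
We prove the following two theorems.

\begin{itheorem}\label{main}
The inequality
\begin{equation}\label{bound}
N_q(C)\leq (d-1)q+1
\end{equation}
holds, except when $d=q=4$ and $C$ is projectively equivalent over $\F_4$ to
\begin{equation}\label{quartic}
X^4+Y^4+Z^4+X^2Y^2+Y^2Z^2+Z^2X^2+XYZ(X+Y+Z)=0.
\end{equation}
\end{itheorem}

\begin{itheorem}\label{sharp}
Let $d\geq 2$ be one of $q+2$, $q+1$, $q$, $q-1$, $2$ or, for square $q$,
$\sqrt q+1$. Then some nonsingular curve of degree $d$ over $\F_q$ has
exactly $(d-1)q+1$ rational points.
\end{itheorem}

These contain both main theorems of \cite{hk2}, where (\ref{bound}) is
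obtained for $d=q$ and for nonsingular curves.

The only earlier proof of Theorem~\ref{main} that we know of occupies three
papers. The first \cite{hk1} deals with $d=q+1$ and $d=q=4$. The second
\cite{hk2} deals with $d=q>4$ by a five-step combinatorial analysis. For
nonsingular curves with $d\leq q-1$, it invokes the theorem of St\"ohr and
Voloch \cite{sv} if the curve is Frobenius classical, and two results of
Hefez and Voloch \cite{hv} if it is not. The third \cite{hk3} treats the
singular Frobenius nonclassical curves.

Our main simplification is a single argument for all $d\leq q-1$, given in
Section~\ref{small}. For irreducible $F$, we expand $F$ along the line from
a point to its Frobenius image, and intersect $C$ with the first
coefficient that does not vanish on $C$. If this coefficient has index
$\nu$, then $\nu\leq d-1$, and B\'ezout's theorem gives
\begin{equation}\label{key}
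(\nu+1)N_q(C)\leq d\bigl(d+\nu(q-1)\bigr),
\end{equation}
from which (\ref{bound}) follows in one line. For $\nu=1$ this is the
argument of \cite[Theorem~0.1]{sv}; Voloch \cite{vol} used the first two
coefficients together to study surfaces. The new point is that the first
surviving coefficient always suffices, so that no theory of nonclassical
curves is needed.

For $d=q$ we keep one idea of \cite{hk2}, concerning the lines through a
point off the curve, and give it a short proof. An averaging argument then
replaces the rest of the analysis and also leads to the curve
(\ref{quartic}).

Besides B\'ezout's theorem, we use two basic properties of the intersection
multiplicity of affine curves $f=0$ and $g=0$ at a point: it is unchanged
when a multiple of $f$ is added to $g$, and it is at least the product of
the multiplicities of $f$ and $g$ at that point
\cite[Sections~3.3 and~5.3]{ful}. The intersection multiplicity of curves
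$C$ and $D$ at $P$ is written $i(C.D;P)$.

\section{Reduction of the problem}
If $d\geq q+2$, the right side of (\ref{bound}) is at least
$\#\PP^2(\F_q)$, and there is nothing to prove. The next count recovers the
bound of \cite{hk1}; compare also \cite[Lemma~3.5]{hk2}.

\begin{proposition}\label{count}
We have $\displaystyle N_q(C)\leq d(q-1)+\frac{3d}{q+2}$.
\end{proposition}

\begin{proof}
Each $P\in C(\F_q)$ lies on $q+1$ lines over $\F_q$. At least one of them,
say $l_P$, satisfies $i(l_P.C;P)\geq 2$: take the tangent if $P$ is
nonsingular, and any of them otherwise. So the sum of $i(l.C;P)$ over all
$\F_q$-lines $l$ and all $P\in C(\F_q)$ is at least $(q+2)N_q(C)$. Each line
contributes at most $d$, and the number of lines is
$q^2+q+1=(q+2)(q-1)+3$.
\end{proof}

For $d=q+1$ the fraction is less than $3$, so $N_q(C)\leq q^2+1$, which is
(\ref{bound}). For $d=q$ the fraction is less than $3$, and it is less than
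$2$ if $q<4$. Thus two cases of Theorem~\ref{main} remain:
\begin{itemize}
\item $d=q\geq 4$ and $N_q(C)=(q-1)q+2$;
\item $d\leq q-1$.
\end{itemize}
The next two sections treat them independently of each other.

\section{The case $d=q\geq 4$}
\begin{theorem}\label{degq}
If $d=q\geq 4$ and $N_q(C)=(q-1)q+2$, then $q=4$ and $C$ is projectively
equivalent over $\F_4$ to the curve {\rm (\ref{quartic})}.
\end{theorem}

\begin{setup}
Assume the hypotheses of Theorem~\ref{degq}, and put
$B=\PP^2(\F_q)\setminus C(\F_q)$, so that $\#B=2q-1$. In this section all
lines are $\F_q$-lines, and a \emph{$k$-line} is a line containing exactly
$k$ points of $B$. There is no $0$-line, because a line has at most $q$
points on $C$.
\end{setup}

The inequality (\ref{pencil}) in the next proof is essentially due to Homma
and Kim; see Proposition~3.2 and Step~V in Section~3 of \cite{hk2}.

\begin{lemma}\label{two}
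A point $Q\in B$ lies on at most two $1$-lines. If it lies on two, then the
other $q-1$ lines through $Q$ are $3$-lines.
\end{lemma}

\begin{proof}
Let $t$ be the number of $1$-lines through $Q$. The $2q-2>q$ points of
$B\setminus\{Q\}$ occupy at least two lines through $Q$, so $t\leq q-1$.
We may assume that $Q=(0,0,1)$ and
\[
F=Z^q+A_1(X,Y)Z^{q-1}+\dots+A_q(X,Y),
\]
where $A_i$ is a form of degree $i$. A line through $Q$ corresponds to a
point $(a,b)$ of $\PP^1(\F_q)$, and its rational points other than $Q$ are
$(a,b,z)$ with $z\in\F_q$. It is a $1$-line exactly when
$F(a,b,Z)=Z^q-Z$. For $1\leq i<t$ we have $i\leq q-2$, so $A_i$ has at least
$t$ zeros in $\PP^1$ and is therefore zero.

Consequently, on each of the other $q+1-t$ lines, $F(a,b,Z)-(Z^q-Z)$ is a
nonzero polynomial of degree at most $q-t$. It has the same roots in $\F_q$
as $F(a,b,Z)$, so the line contains at least $t$ points of
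$B\setminus\{Q\}$. Hence
\begin{equation}\label{pencil}
t(q+1-t)\leq 2q-2,\qquad\text{that is,}\qquad (t-2)(q-1-t)\leq 0.
\end{equation}
Thus $t\leq 2$ or $t=q-1$. If $t=2$ or $t=q-1$, then equality holds, and
each of those lines contains exactly $t$ points of $B\setminus\{Q\}$. For
$t=2$ this is our assertion. For $t=q-1$ it says that $B$ consists of the
rational points of two lines through $Q$, with one point other than $Q$
removed from each. The line joining the two removed points would be a
$0$-line, so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degq}]
\underline{Step~I}. We show that $q=4$ and that every point of $B$ lies on
two $1$-lines and three $3$-lines.

For $Q\in B$ put
\[
w(Q)=\sum_{l\ni Q}\frac{1}{\#(l\cap B)}.
\]
Every line contributes exactly $1$ to $\sum_{Q\in B}w(Q)$, so the mean value
of $w$ is
\[
\mu=\frac{q^2+q+1}{2q-1}>\frac q2+\frac34 .
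\]
If $Q$ lies on no $1$-line, then $w(Q)\leq (q+1)/2<\mu$. If it lies on
exactly one, the other $q$ lines share $2q-2\geq q+2$ points of
$B\setminus\{Q\}$. So one of them has at least four points of $B$, or two of
them have three, and in either case $w(Q)\leq 1+\frac q2-\frac14<\mu$. In
the remaining case Lemma~\ref{two} gives
\[
w(Q)=2+\frac{q-1}{3}=\mu-\frac{(q-2)(q-4)}{3(2q-1)}\leq\mu .
\]
Since $w$ never exceeds its mean, it equals $\mu$ everywhere. So every $Q$
is of the last kind, and $q=4$.

\smallskip\noindent
\underline{Step~II}. We find the equation of $C$.

Any two $3$-lines meet in $B$. Indeed, the three $3$-lines through a point
of $B$ off a $3$-line $l$ must be the lines joining it to the points of
$l\cap B$. In particular, no three of the four points of $B\setminus l$ are
collinear, and we may take them to be $(1,0,0)$, $(0,1,0)$, $(0,0,1)$,
$(1,1,1)$. Intersecting the lines that join them in pairs, we find
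$(1,1,0)$, $(1,0,1)$, $(0,1,1)\in B$. As $\#B=7$, we get $B=\PP^2(\F_2)$.

A $1$-line meets $C$ in four distinct points, hence with multiplicity one at
each. So for $P\in C(\F_4)$ the line $l_P$ in the proof of
Proposition~\ref{count} is a $3$-line, and it is the only $3$-line through
$P$ because $P\notin B$. Therefore each $3$-line meets $C$ doubly at both of
its rational points outside $B$. Thus $F(X,Y,0)$ is a nonzero constant times
$(X^2+XY+Y^2)^2$, and similarly on $X=0$ and $Y=0$. Comparing the
coefficients of the fourth powers shows that the three constants agree.
After scaling,
\[
F=X^4+Y^4+Z^4+X^2Y^2+Y^2Z^2+Z^2X^2+XYZ(\alpha X+\beta Y+\gamma Z).
\]
For both elements $\omega$ of $\F_4\setminus\F_2$ we have
$0=F(1,1,\omega)=\omega\bigl(\alpha+\beta+(\gamma+1)\omega\bigr)$. Hence
$\gamma=1$, and by symmetry $\alpha=\beta=1$.
\end{proof}

\section{Plane curves of degree at most $q-1$}\label{small}
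\begin{theorem}\label{degsmall}
If $d\leq q-1$, then $N_q(C)\leq (d-1)q+1$.
\end{theorem}

\begin{proof}
We may assume that $F$ is irreducible over $\F_q$, because the bounds for
$r$ irreducible factors add up to $dq-r(q-1)\leq (d-1)q+1$. Write
\begin{equation}\label{expansion}
F(X+TX^q,\,Y+TY^q,\,Z+TZ^q)=\sum_{i=0}^{d}G_i(X,Y,Z)\,T^i .
\end{equation}
Each $G_i$ is a form over $\F_q$ of degree $d+i(q-1)$, possibly zero. Note
that $G_0=F$ and $G_d=F^q$.

\smallskip\noindent
\underline{Step~I}. Some $G_i$ is not divisible by $F$.

Let $\Phi$ be the $q$-th power Frobenius map on $\PP^2(\overline{\F}_q)$. If
$F$ divides every $G_i$, then for each nonrational point $P$ of $C$ the line
through $P$ and $\Phi(P)$ lies in $C$. There are infinitely many such points
and only finitely many lines in $C$, so two points $P\neq P'$ give the same
line $l$. Both $l$ and $\Phi(l)$ contain the distinct points $\Phi(P)$ and
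$\Phi(P')$. Hence $l=\Phi(l)$ is an $\F_q$-line in $C$, a contradiction.

Let $\nu$ be the least index such that $F\nmid G_\nu$, and let $D$ be the
curve $G_\nu=0$. Then $1\leq\nu\leq d-1$. Since $F$ is irreducible over
$\F_q$, the forms $F$ and $G_\nu$ are coprime, so $C$ and $D$ have no common
component.

\smallskip\noindent
\underline{Step~II}. We have $i(C.D;P)\geq\nu+1$ for every $P\in C(\F_q)$.

After permuting the coordinates we may assume that $P=(a,b,1)$ with
$a,b\in\F_q$. Put $f(x,y)=F(x,y,1)$ and
$\mathfrak m=(x-a,\,y-b)\subset\F_q[x,y]$, and write
\begin{equation}\label{taylor}
f\bigl(x+T(x^q-x),\,y+T(y^q-y)\bigr)=\sum_{i=0}^{d}g_i(x,y)\,T^i .
\end{equation}
Since $x^q-x$ and $y^q-y$ lie in $\mathfrak m$, we have
$g_i\in\mathfrak m^i$. The identity
\[
(x,y,1)+T(x^q,y^q,1)=(1+T)(x,y,1)+T(x^q-x,\,y^q-y,\,0)
\]
and the homogeneity of $F$ relate (\ref{expansion}) to (\ref{taylor}):
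\[
\sum_{i=0}^{d}G_i(x,y,1)\,T^i=\sum_{i=0}^{d}g_i\,T^i(1+T)^{d-i}.
\]
Comparing the coefficients of $1,T,\dots,T^\nu$ in turn modulo $f$, we get
$g_0\equiv\dots\equiv g_{\nu-1}\equiv 0$ and $g_\nu\equiv G_\nu(x,y,1)$.
Setting $T=1$ in (\ref{taylor}) gives $\sum_i g_i=f(x^q,y^q)=f^q\equiv 0$.
Therefore
\[
G_\nu(x,y,1)\equiv-(g_{\nu+1}+\dots+g_d)\pmod f .
\]
The right side lies in $\mathfrak m^{\nu+1}$, so $i(C.D;P)\geq\nu+1$.

\smallskip\noindent
\underline{Step~III}. B\'ezout's theorem for $C$ and $D$ now gives
(\ref{key}). Dividing by $\nu+1$, and using $\nu+1\leq d\leq q-1$, we obtain
\begin{align*}
N_q(C)&\leq d(q-1)-\frac{d}{\nu+1}\,(q-1-d)\\
      &\leq d(q-1)-(q-1-d)=(d-1)q+1.\qedhere
\end{align*}
\end{proof}

This finishes the proof of Theorem~\ref{main}.

\begin{remark}
If $C$ is absolutely irreducible, $\nu$ is the intersection multiplicity of
$C$ at a general point $P$ with the line through $P$ and $\Phi(P)$. So it is
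the Frobenius order of \cite{sv}, and $C$ is Frobenius classical exactly
when $\nu=1$. The proof does not use this interpretation. A Hermitian curve
has $\nu=\sqrt q=d-1$ and gives equality throughout Step~III.
\end{remark}

\section{Examples}
We now prove Theorem~\ref{sharp}. The curves are all known
(see \cite[Section~5]{hk2}); we include the verifications for completeness.
A nonsingular plane curve of degree at least $2$ is absolutely irreducible,
so it has no linear component.

\begin{itemize}
\item \emph{Degree $q+2$.} These curves go back to Tallini \cite{tal}, and
their nonsingularity to \cite{hk4}; for the trinomial shape used here,
compare \cite{dur}. Let $\F_{q^3}=\F_q(\theta)$. Put
$u=X+\theta Y+\theta^2Z$, and define $v$ and $w$ by replacing $\theta$ with
$\theta^q$ and $\theta^{q^2}$. These three linear forms are independent, by
Vandermonde's determinant. Choose a nonzero $c\in\F_{q^3}$ with
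$c+c^q+c^{q^2}=0$, and put
\[
F=c\,u^{q+1}w+c^q\,v^{q+1}u+c^{q^2}w^{q+1}v .
\]
Conjugation over $\F_q$ permutes the three terms, so $F\in\F_q[X,Y,Z]$. On
$\F_q^3$ we have $u^q=v$, $v^q=w$ and $w^q=u$, so
$F=(c+c^q+c^{q^2})uvw=0$ there. Thus the curve has $q^2+q+1$ rational
points.

The three terms of $F$ are $F-vF_v$, $F-wF_w$ and $F-uF_u$. At a singular
point they all vanish, so two of $u,v,w$ are zero. But $F_w=c\neq 0$ at
$(u,v,w)=(1,0,0)$, and the other two such points are excluded in the same
way.

\item \emph{Degrees $q+1$, $q$, $\sqrt q+1$ and $2$.} Take $F$ from the
table, where $r=\sqrt q$ in the third row. The last column lists the
solutions $y\in\F_q$ of $F(x,y,1)=0$ for a given $x\in\F_q$.
\[
\begin{array}{c|l|l}
d & F & \text{solutions } y\\ \hline
q+1 & X^{q+1}-X^2Z^{q-1}+Y^qZ-YZ^q & \text{all } y\\
q & X^q-XZ^{q-1}+Y^{q-1}Z-Z^q & y\neq 0\\
r+1 & X^{r+1}-Y^rZ-YZ^r & \mathrm{Tr}_{\F_q/\F_r}(y)=x^{r+1}\\
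2 & X^2-YZ & y=x^2
\end{array}
\]
There are $d-1$ solutions in each row (in the third, because
$x^{r+1}\in\F_r$). As $F(X,Y,0)=X^d$, the only point on $Z=0$ is $(0,1,0)$.
Hence the curve has $(d-1)q+1$ rational points. The point $(0,1,0)$ is
nonsingular because $Y^{d-1}Z$ occurs in $F$. All other points are
nonsingular because $F_X$ or $F_Y$ equals $-Z^{d-1}$.

\item \emph{Degree $q-1\geq 2$.} Following Sziklai \cite{szi}, choose
nonzero $\alpha,\beta,\gamma\in\F_q$ with sum zero, which is possible since
$q\geq 3$. The curve $\alpha X^{q-1}+\beta Y^{q-1}+\gamma Z^{q-1}=0$ is
nonsingular, its degree being prime to the characteristic. It contains the
$(q-1)^2=(d-1)q+1$ rational points with $XYZ\neq 0$, and by
Theorem~\ref{degsmall} no others.
\end{itemize}

\end{document}
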